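\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{prodefi}[theo]{Proposition-Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

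\title{\textbf{Projective representations and fiber functors for totally disconnected groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact open subgroup of a totally disconnected group $G$. Vaes and Valvekens asked whether every fiber functor on the rigid C$^*$-tensor category $\Cat_f(K<G)$ comes from a discrete subgroup complementing $K$. For every $p$-adic Lie group $G$, we show that the fiber functors are classified by the discrete subgroups $\Gamma$ with $G=K\Gamma$, together with a class in $H^2(\Gamma,\T)$ that is non-degenerate on $\Gamma\cap K$. The same data classify the fiber functors of Kac type for $SL_n$ and $PGL_n$ over a local field whose characteristic does not divide $n$. For general $G$ the answer is negative even when cocycles are allowed. We give counterexamples for $PGL_2(\F_q(\!(t)\!))$ with $q$ a square, and for the automorphism group of a tree. The positive results rest on the fact that a finitely generated pro-$p$ group has no ergodic action on a II$_1$ factor. As an application, we classify the Galois objects of all $p$-adic Lie groups.
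\end{abstract}

\tableofcontents

\section{\textsc{Introduction}}

Let $G$ be a finite group. By the Skolem-Noether theorem, an ergodic action of $G$ on a matrix algebra is given by an irreducible projective representation, and so determines a class in $H^2(G,\T)$. Any ergodic action of $G$ is induced from such an action of a subgroup. This is why the fiber functors on $\Rep(G)$ are classified by subgroups carrying a non-degenerate $2$-cocycle \cite{Wa2,Mov,Dav}. Ostrik \cite{Ost} extended this classification to the category of $K\times K$-equivariant vector bundles on $G$, where $K$ is a subgroup. Its fiber functors correspond to subgroups $\Gamma$ with $G=K\Gamma$, together with a $2$-cocycle on $\Gamma$ that is non-degenerate on $\Gamma\cap K$.

The passage from actions on type I factors to cocycles was recently developed for compact quantum groups by De Commer, Martos and Nest \cite{DMN}. They implement such an action by a cocycle representation, starting from a Skolem-Noether argument. They then cancel the cocycle by tensoring with the opposite representation, which reduces twisted problems to untwisted ones. In this article we apply the classical counterparts of these two steps, which go back to Schur, Clifford and Mackey, to totally disconnected groups. The difficulty is that the type I factor is not given in advance, since a profinite group may well act ergodically on a II$_1$ factor \cite{OPT}.

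Let then $G$ be a totally disconnected locally compact group and $K$ a compact open subgroup. The $K\times K$-equivariant bundles on $G$ form a rigid C$^*$-tensor category $\Cat_f(K<G)$, introduced by Arano and Vaes \cite{AV}. In their work on discrete quantum groups with property (T), Vaes and Valvekens \cite{VV} showed that a discrete subgroup $\Gamma$ with $G=K\Gamma$ and $\Gamma\cap K=\{e\}$ gives a fiber functor on $\Cat_f(K<G)$. The associated compact quantum group is the bicrossed product of $\Gamma$ and $K$. They left open whether all fiber functors are obtained from such subgroups \cite[Introduction]{VV}. Ostrik's theorem shows that one has to allow a $2$-cocycle and a finite intersection $\Gamma\cap K$. We say that the resulting fiber functors are \emph{of lattice type}. The substance of the question is whether there are any others.

We show that there are no others if $G$ is a $p$-adic Lie group, and we determine when two of them are isomorphic. This is Theorem \ref{theo.main}. It covers all algebraic groups over non-archimedean local fields of characteristic zero, with arbitrary $K$. In positive characteristic, we obtain the same classification for the fiber functors of Kac type when $G$ is $SL_n(\K)$ or $PGL_n(\K)$ and the characteristic does not divide $n$. See Section \ref{sec.Kac}. The Kac type condition is the one required in \cite{VV} to produce property (T).

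For general $G$, however, the answer is negative. Using infinite tensor products of projective representations, we construct fiber functors from certain \emph{non-discrete} closed subgroups. One example concerns $PGL_2(\F_q(\!(t)\!))$, with $q$ a square. A second example, which is of Kac type, concerns the automorphism group of the $8$-regular tree. See Section \ref{sec.exotic}. We do not attempt a complete list of such examples.

To prove the classification, we attach to a fiber functor a strongly $G$-graded algebra. Its component of degree $e$ is the usual Galois object for $K$, as in \cite{Ulb,BDV}. The functor turns out to be of lattice type exactly when this component has a matrix algebra as a quotient. The cocycle then arises as in the Clifford theory of graded rings \cite{Dade}. The matrix algebra is provided by Theorem \ref{theo.prop}: for a compact $p$-adic Lie group, every ergodic action is induced from a finite-dimensional projective representation. This is a $p$-adic counterpart of Wassermann's theorem for $SU(2)$ \cite{Wa3}.

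In Section \ref{sec.Galois} we apply the same theorem to Galois objects in the sense of \cite{DC}. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT} classified those Galois objects of a locally compact group that are type I factors, and pointed out that Galois objects not of type I complicate the general case. We show that a $p$-adic Lie group has none of the latter, and so classify all of its Galois objects.

\section{\textsc{Preliminaries}}

\subsection{Conventions and notations}\label{sec.conv}

Locally compact groups are second countable, and von Neumann algebras have separable predual. Inner products are conjugate-linear in the first variable. The center of an algebra $A$ is written $Z(A)$. For a profinite space $\Sigma$, we write $C^\infty(\Sigma)$ for the algebra of locally constant functions.

Let $\omega$ be a normalized $\T$-valued $2$-cocycle on a discrete group $\Gamma$. The twisted group algebra $\C_\omega[\Gamma]$ has a basis of unitaries $v_\gamma$ with $v_\gamma v_\delta=\omega(\gamma,\delta)v_{\gamma\delta}$. Its $*$-representations are the \emph{$\omega$-representations} of $\Gamma$. A cocycle $\omega$ on a finite group $S$ is \emph{non-degenerate} if $\C_\omega[S]$ is a full matrix algebra. In that case $\overline\omega$ is non-degenerate as well.

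For C$^*$-tensor categories we follow \cite{NT}. The intrinsic dimension of an object $X$ is $d(X)$. A \emph{fiber functor} is a unitary tensor functor $F$ into finite-dimensional Hilbert spaces. We identify $F(\one)$ with $\C$, and write $a\cdot b\in F(X\otimes Y)$ for the image of $a\otimes b\in F(X)\otimes F(Y)$. We say that $F$ is \emph{of Kac type} if $\dim F(X)=d(X)$ for all $X$.

On a rigid category, a monoidal natural transformation $\theta$ between fiber functors is automatically invertible \cite[Proposition 1.13]{DM}. Then $\theta|\theta|^{-1}$ is a unitary monoidal isomorphism. So we will not need to check that our isomorphisms are unitary.

\subsection{The category $\Cat_f(K<G)$}\label{sec.cat}

In this section we recall the category of \cite{AV}. Throughout, $G$ is a totally disconnected locally compact group and $K$ is a compact open subgroup. For $g\in G$ we put
\[
K_g=\{(k,l)\in K\times K\mid kgl^{-1}=g\}\cong K\cap gKg^{-1}.
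\]

\begin{defi}
An object of $\Cat=\Cat_f(K<G)$ is a family $X=(X_g)_{g\in G}$ of finite-dimensional Hilbert spaces, vanishing outside finitely many double cosets of $K$, with commuting left and right actions of $K$ by unitaries
\[
X_g\to X_{kgl},\qquad \xi\mapsto k\xi l.
\]
The resulting representation of $K_g$ on $X_g$ is required to be continuous. Morphisms are the equivariant families of linear maps.
\end{defi}

The functor $X\mapsto X_g$ identifies the objects supported on $KgK$ with $\Rep(K_g)$. In particular, the objects supported on $K$ form a copy of $\Rep(K)$, where $K$ acts on $X_e$ by $\xi\mapsto k\xi k^{-1}$.

The space $(X\otimes Y)_g$ is the quotient of $\bigoplus_{h\in G}X_h\otimes Y_{h^{-1}g}$ by the relations $\xi k\otimes\eta=\xi\otimes k\eta$. We write $\xi\cdot\eta$ for the class of $\xi\otimes\eta$. A choice of coset representatives gives an orthogonal decomposition
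\begin{equation}\label{eq.tensor}
(X\otimes Y)_g=\bigoplus_{h\in G/K}X_h\otimes Y_{h^{-1}g}.
\end{equation}
The unit object is supported on $K$, with $\one_k=\C\varepsilon_k$ and $k\varepsilon_{k'}l=\varepsilon_{kk'l}$. The unit constraints identify $\varepsilon_k\cdot\xi\cdot\varepsilon_l$ with $k\xi l$.

The conjugate of $X$ is given by $\overline X_g=\overline{X_{g^{-1}}}$ and $k\overline\xi l=\overline{l^{-1}\xi k^{-1}}$. Let $(\xi_{g,i})_i$ be an orthonormal basis of $X_g$, and define $R_X:\one\to\overline X\otimes X$ by
\[
R_X(\varepsilon_e)=\sum_{g\in K\backslash G}\sum_i\overline{\xi_{g,i}}\cdot\xi_{g,i}.
\]
Then $(R_X,R_{\overline X})$ solves the conjugate equations. For $\xi,\eta\in X_g$ and $T:X\to Y$, the definition gives
\begin{equation}\label{eq.R}
\begin{gathered}
R_X^*(\overline\xi\cdot\eta)=\langle\xi,\eta\rangle\varepsilon_e,\qquad
(\overline T\otimes1)R_X=(1\otimes T^*)R_Y,\\
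R_{X\otimes Y}=(1\otimes R_X\otimes1)R_Y,
\end{gathered}
\end{equation}
where $\overline{\xi\cdot\eta}$ is identified with $\overline\eta\cdot\overline\xi$. If $G$ is unimodular, then $|KgK/K|=|K\backslash KgK|$ for all $g$. In that case these solutions are standard, and
\begin{equation}\label{eq.dim}
d(X)=\sum_{g\in G/K}\dim X_g .
\end{equation}

\subsection{Pro-$p$ groups}

Finite generation of a profinite group is meant topologically. We recall some facts from \cite[Chapters 1, 8 and 9]{DDMS}.

The Frattini subgroup of a pro-$p$ group $P$ is $\Phi(P)=\overline{P^p[P,P]}$. It is open if and only if $P$ is finitely generated. A closed subgroup $P'$ with $P'\Phi(P)=P$ is equal to $P$.

A closed subgroup of a $p$-adic Lie group is again a $p$-adic Lie group. A compact $p$-adic Lie group has an open normal subgroup that is a finitely generated pro-$p$ group.

\section{\textsc{Ergodic actions of profinite groups}}

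In this section we show that the ergodic actions of a compact $p$-adic Lie group all come from projective representations. We work with the algebra of smooth vectors.

\subsection{Imprimitivity}

\begin{defi}
Let $K$ be a profinite group. An \emph{ergodic $K$-algebra} is a unital $*$-algebra $A$ with an action $\alpha$ of $K$ by $*$-automorphisms such that:
\begin{enumerate}[i)]
\item $A^K=\C$;
\item $A^U$ is a finite-dimensional C$^*$-algebra for every open normal subgroup $U$;
\item $A$ is the union of these algebras $A^U$.
\end{enumerate}
We call $A$ \emph{full} if $\dim A^U=[K:U]$ for all such $U$.
\end{defi}

In an ergodic action, the multiplicity of an irreducible representation is at most its dimension \cite{HLS}. Hence the smooth vectors of an ergodic action of $K$ on a von Neumann algebra form an ergodic $K$-algebra. It also follows that $A$ is full if and only if $A\cong C^\infty(K)$ as a $K$-module.

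Each $Z(A)^U$ is the algebra of functions on a finite transitive $K$-set. So $Z(A)=C^\infty(\Sigma)$ for a profinite space $\Sigma$, on which $K$ is transitive by compactness. Let $\mu$ be the $K$-invariant probability measure on $\Sigma$. For $y\in\Sigma$, let $\mathfrak m_y\subset Z(A)$ be the corresponding maximal ideal. We call $A/\mathfrak m_yA$ the \emph{fiber of $A$ at $y$}.

The following lemma is the smooth form of the usual imprimitivity theorem for ergodic actions, cf.\ \cite{Wa1}.

\begin{lem}\label{lem.ind}
Let $A$ be an ergodic $K$-algebra. Let $y\in\Sigma$ have stabiliser $H$ and fiber $B$.
\begin{enumerate}[i)]
\item The algebra $B$ is an ergodic $H$-algebra with trivial center, and
\[
A\cong\Ind_H^KB=\{f:K\to B\text{ locally constant}\mid f(kh)=\alpha_h^{-1}(f(k))\text{ for }h\in H\}.
\]
\item If $A$ is full, then so is $B$. In that case $\dim(zA^U)=\mu(z)[K:U]$ for every open subgroup $U\subset K$ and every projection $z\in Z(A)^U$.
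\end{enumerate}
\end{lem}

\begin{proof}
i) Send $a\in A$ to the function $k\mapsto\alpha_k^{-1}(a)+\mathfrak m_yA$. If this function is zero, then every point of $\Sigma$ has a clopen neighbourhood whose indicator function annihilates $a$. So $a=0$ by compactness. Any $f\in\Ind_H^KB$ agrees near a given coset with the image of an element of $A$, and these elements can be patched along a clopen partition of $\Sigma$. So the map is an isomorphism.

Now $B^H\cong A^K=\C$. Also $Z(B)=\C$, because $\Ind_H^KZ(B)=Z(A)=\Ind_H^K\C$. For $U$ open and normal in $K$, the algebra $B^{H\cap U}$ is the image of $A^U$. It is therefore a finite-dimensional C$^*$-algebra.

ii) For $U$ open and normal we have $\dim A^U=[K:HU]\dim B^{H\cap U}$, so $B$ is full. Then $B\cong C^\infty(H)$ as an $H$-module. Hence $A\cong C^\infty(K)$ as a $K$-equivariant $C^\infty(K/H)$-module, which gives the formula.
\end{proof}

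\begin{lem}\label{lem.simple}
Let $B$ be an ergodic $H$-algebra with trivial center, and let $U$ be an open normal subgroup of $H$. Then $Z(B^{U'})^U=\C$ for all sufficiently small open normal subgroups $U'\subset U$. Moreover, $B$ is simple.
\end{lem}

\begin{proof}
The space $Z(B^{U'})^U$ consists of the elements of $B^U$ commuting with $B^{U'}$. These finite-dimensional spaces decrease as $U'$ shrinks, and their intersection is $B^U\cap Z(B)=\C$. This proves the first claim.

Let $x\in B^U$ be non-zero. Its central support in $B^{U'}$ is $U$-invariant, so it equals $1$ for small $U'$. Hence $x$ generates $B$ as an ideal.
\end{proof}

\subsection{Finitely generated pro-$p$ groups}

\begin{theo}\label{theo.prop}
Let $H$ be a profinite group with an open normal subgroup $P$ that is a finitely generated pro-$p$ group. Then every ergodic $H$-algebra with trivial center is a full matrix algebra.

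In particular, every ergodic action of a compact $p$-adic Lie group is induced from a finite-dimensional irreducible projective representation of a closed subgroup.
\end{theo}

\begin{proof}
Let $B$ be such an algebra, and put $\Phi=\Phi(P)$. This subgroup is open and normal in $H$. Suppose that a closed subgroup $H'$ satisfies $H'\Phi=H$. Then $(H'\cap P)\Phi=P$, so $H'\supset P$, and therefore $H'=H$.

Let $U\subset\Phi$ be open and normal in $H$. By ergodicity, $Z(B^U)=C(H/H')$ for an open subgroup $H'$. If $U$ is small, Lemma \ref{lem.simple} says that $\Phi$ is transitive on $H/H'$. Then $H'=H$. So $B^U$ is a full matrix algebra for all sufficiently small $U$.

Fix such a $U$, and take a smaller open normal subgroup $U'$. Then $B^{U'}=B^U\otimes D$, where the relative commutant $D$ is an $H$-invariant full matrix algebra. We have
\[
D^\Phi\subset D^U=D\cap B^U=\C .
\]
Assume that $D\neq\C$. Then the image of $P$ in $\Aut(D)$ is a non-trivial finite $p$-group, so it has a central element $\zeta$ of order $p$. By the Skolem-Noether theorem, $\zeta=\Ad w$ for a unitary $w\in D$, and $w^p$ is a scalar.

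For $g\in P$, the unitary $\alpha_g(w)$ also implements $\zeta$, since $\zeta$ is central. Hence $\alpha_g(w)=\chi(g)w$ for a continuous character $\chi$ of $P$. As $w^p$ is a scalar, we have $\chi^p=1$. So $\chi$ is trivial on $\Phi$, and $w\in D^\Phi=\C$. This contradicts $\zeta\neq\mathrm{id}$. Therefore $D=\C$ for all $U'$, and $B=B^U$.

The last statement follows from Lemma \ref{lem.ind}.
\end{proof}

\begin{cor}
A pro-$p$ group acts ergodically on some II$_1$ factor if and only if it is not finitely generated.
\end{cor}

\begin{proof}
The smooth vectors of a factor have trivial center, so Theorem \ref{theo.prop} gives one implication. If $P$ is not finitely generated, then $P/\Phi(P)\cong\prod_{\mathbb N}(\Z/p)^2$. This group acts ergodically on the infinite tensor product of copies of $M_p(\C)$, through the Weyl representation of each factor.
\end{proof}

\section{\textsc{Fiber functors on $\Cat_f(K<G)$}}

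We first construct the fiber functors of lattice type. We then attach a graded algebra to an arbitrary fiber functor, and use it to recognise those of lattice type. The section ends with the counterexamples.

\subsection{Fiber functors of lattice type}\label{sec.lattice}

\begin{defi}
A \emph{lattice datum} for $K<G$ is a pair $(\Gamma,[\omega])$, where $\Gamma$ is a discrete subgroup with $G=K\Gamma$, and $[\omega]\in H^2(\Gamma,\T)$ is non-degenerate on the finite group $S=\Gamma\cap K$. The group $K$ acts on lattice data by conjugation.
\end{defi}

Fix a lattice datum, and note that $\Gamma/S=G/K$. Let $(\pi,V)$ be the irreducible $\overline\omega$-representation of $S$. Put
\[
M=\End(V),\qquad Q=M\otimes\C_\omega[\Gamma],\qquad Q_\gamma=M\otimes v_\gamma,\qquad Q_S=\bigoplus_{s\in S}Q_s .
\]
The two cocycles cancel in $w_s=\pi(s)\otimes v_s$, so $w$ is an ordinary representation of $S$. We have $Q_S\cong\End(V\otimes\overline V)$. By Schur's lemma,
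\[
\pp=\frac1{|S|}\sum_{s\in S}w_s
\]
is a minimal projection of $Q_S$.

For $X\in\Cat$, put $X^Q=\bigoplus_{\gamma\in\Gamma}X_\gamma\otimes Q_\gamma$. This is a finite-dimensional $Q_S$-bimodule, with
\[
x(\xi\otimes x')=s\xi\otimes xx',\qquad(\xi\otimes x')x=\xi s\otimes x'x\qquad(x\in Q_s).
\]
There is a multiplication $X^Q\times Y^Q\to(X\otimes Y)^Q$, given by $(\xi\otimes x)(\eta\otimes x')=\xi\cdot\eta\otimes xx'$.

\begin{prodefi}
The spaces $F_{\Gamma,\omega}(X)=\pp X^Q\pp$, with the above multiplication, define a fiber functor of Kac type on $\Cat$. A fiber functor is \emph{of lattice type} if it is isomorphic to some $F_{\Gamma,\omega}$.
\end{prodefi}

\begin{proof}
The right $Q_S$-module $X^Q$ is free on the elements $\xi_{\gamma,i}\otimes v_\gamma$, where $\gamma$ runs over representatives of $\Gamma/S$. Give it the $Q_S$-valued inner product for which this basis is orthonormal. This does not depend on the choices made. Acting on the left, $M$ is diagonal in this basis and each $v_s$ is unitary. So $X^Q$ is a C$^*$-correspondence over $Q_S$.

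By \eqref{eq.tensor} and the equality $\Gamma/S=G/K$, multiplication maps the product of two such bases to an orthonormal basis of $(X\otimes Y)^Q$. It therefore gives a unitary isomorphism $X^Q\otimes_{Q_S}Y^Q\cong(X\otimes Y)^Q$. These isomorphisms are natural and associative, and $\one^Q=Q_S$.

Every correspondence over the matrix algebra $Q_S$ has the form $\mathcal H\otimes Q_S$ for a Hilbert space $\mathcal H$, and compression by $\pp$ recovers $\mathcal H$. Hence $F_{\Gamma,\omega}$ is a fiber functor, and $\dim F_{\Gamma,\omega}(X)=\sum_{\gamma\in\Gamma/S}\dim X_\gamma$. Since $\Gamma$ is a cocompact lattice, $G$ is unimodular. So this number equals $d(X)$ by \eqref{eq.dim}.
\end{proof}

Up to isomorphism, $F_{\Gamma,\omega}$ depends only on the class of $\omega$. For $S=\{e\}$ and $\omega=1$ it is the functor $X\mapsto\bigoplus_{\gamma\in\Gamma}X_\gamma$ attached to a complementing subgroup in \cite{VV}.

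\subsection{The graded algebra of a fiber functor}

Let $F$ be any fiber functor on $\Cat$. For $g\in G$, let $E_g$ be the vector space spanned by symbols $[\xi,a]$, with $X\in\Cat$, $\xi\in X_g$ and $a\in F(X)$. The symbols are conjugate-linear in $\xi$, linear in $a$, and subject to
\[
[T^*\eta,a]=[\eta,F(T)a]\qquad(T:X\to Y,\ \eta\in Y_g,\ a\in F(X)).
\]
Since $\Cat$ is semisimple,
\begin{equation}\label{eq.PW}
E_g=\bigoplus_{X\in\Irr(\Cat)}\overline{X_g}\otimes F(X).
\end{equation}
For $a\in F(X)$, define $a^\bullet\in F(\overline X)$ by $\langle b,a^\bullet\rangle=\langle b\cdot a,F(R_X)\rangle$ for all $b\in F(\overline X)$. Thus $F(R_X)=\sum_ia_i^\bullet\cdot a_i$ for any orthonormal basis $(a_i)$ of $F(X)$.

\begin{pro}\label{pro.E}
The space $E=\bigoplus_{g\in G}E_g$ is a $G$-graded $*$-algebra with unit $[\varepsilon_e,1]$, for the operations
\[
[\xi,a][\eta,b]=[\xi\cdot\eta,a\cdot b],\qquad[\xi,a]^*=[\overline\xi,a^\bullet].
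\]
It has the following properties.
\begin{enumerate}[i)]
\item We have $1\in E_{g^{-1}}E_g$ for all $g\in G$.
\item There is a linear functional $\tau$ on $E$ with $\tau(x^*x)>0$ for all $x\neq0$.
\item The elements $u_k=[\varepsilon_k,1]\in E_k$ form a unitary representation of $K$, and $u_k[\xi,a]u_l=[k\xi l,a]$.
\item The algebra $A=E_e$, with the action $\Ad u$, is a full ergodic $K$-algebra.
\end{enumerate}
\end{pro}

\begin{proof}
The product is well defined and associative, because the tensor structure of $F$ is natural and associative. The second identity in \eqref{eq.R} gives $(F(T)a)^\bullet=F(\overline T)a^\bullet$, so $*$ is well defined. The third gives $(a\cdot b)^\bullet=b^\bullet\cdot a^\bullet$, so $*$ is anti-multiplicative. The conjugate equations give $a^{\bullet\bullet}=a$.

i) Choose $X$ with $X_g\neq0$, a unit vector $\xi\in X_g$, and an orthonormal basis $(a_i)$ of $F(X)$. Then
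\begin{equation}\label{eq.strong}
\sum_i[\xi,a_i]^*[\xi,a_i]=[\overline\xi\cdot\xi,F(R_X)]=[R_X^*(\overline\xi\cdot\xi),1]=1 .
\end{equation}

ii) Let $\tau$ vanish on $E_g$ for $g\neq e$. On $E_e$, let it be the projection onto the summand $\C1$ of \eqref{eq.PW}. For $X,Y\in\Irr(\Cat)$, the space $\Hom(\one,\overline X\otimes Y)$ is $\C R_X$ if $X=Y$, and is zero otherwise. So for $\xi\in X_g$ and $\eta\in Y_g$ we get
\[
\tau([\xi,a]^*[\eta,b])=\delta_{X,Y}\|R_X\|^{-2}\langle\eta,\xi\rangle\langle b^\bullet,a^\bullet\rangle .
\]
This form is positive definite on \eqref{eq.PW}.

iii) The formulas follow from the unit constraints. Unitarity follows from \eqref{eq.strong} with $X=\one$.

iv) We have $A=\bigoplus_{W\in\Irr(K)}\overline W\otimes F(W)$, where $K$ acts on the first factors. Hence $A^K=\C$. If $W$ factors through a finite quotient $K/U$, then $W\otimes\ell^2(K/U)$ is a sum of $\dim W$ copies of $\ell^2(K/U)$. So $\dim F(W)=\dim W$, and therefore $\dim A^U=[K:U]$. By ii), $A^U$ is a C$^*$-algebra.
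\end{proof}

The functor $F$ can be recovered from $E$ through the following sections. For $a\in F(X)$, put
\[
s_a(g)=\sum_i\xi_{g,i}\otimes[\xi_{g,i},a]\in X_g\otimes E_g .
\]
This does not depend on the orthonormal basis. The defining relations of $E_g$, Proposition \ref{pro.E}.iii) and \eqref{eq.tensor} give respectively
\begin{equation}\label{eq.sections}
\begin{gathered}
s_{F(T)a}(g)=(T\otimes1)s_a(g),\qquad s_a(kgl)=(k\otimes u_k)\,s_a(g)\,(l\otimes u_l),\\
s_{a\cdot b}(g)=\sum_{h\in G/K}s_a(h)s_b(h^{-1}g).
\end{gathered}
\end{equation}

As before, we write $Z(A)=C^\infty(\Sigma)$. The action in the next lemma is the Miyashita action of a strongly graded ring.

\begin{lem}\label{lem.action}
For $g\in G$ and $z\in Z(A)$, there is a unique $g\cdot z\in Z(A)$ such that $(g\cdot z)x=xz$ for all $x\in E_g$. This defines an action of $G$ on $\Sigma$ extending that of $K$. The stabiliser $L$ of a point $y\in\Sigma$ is closed, and $G=KL$.
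\end{lem}

\begin{proof}
Write $1=\sum_ix_ix_i'$ with $x_i\in E_g$ and $x_i'\in E_{g^{-1}}$. The required identity forces $g\cdot z=\sum_ix_izx_i'$. Conversely, this element satisfies it, because $x_i'x\in A$ commutes with $z$. For $a\in A$ we have $a(g\cdot z)x_i=ax_iz=(g\cdot z)ax_i$, so $g\cdot z$ is central.

By uniqueness, we obtain an action by algebra automorphisms, and $k\cdot z=u_kzu_k^*$ for $k\in K$. Since $L\cap K$ is closed and $K$ is open, $L$ is closed. Since $K$ is transitive on $\Sigma$, we have $G=KL$.
\end{proof}

\subsection{Classification}

Fix $y\in\Sigma$, with stabiliser $L\subset G$ and fiber $B=A/\mathfrak m_yA$. For $\gamma\in L$ we have $\mathfrak m_yE_\gamma=E_\gamma\mathfrak m_y$. So
\[
Q^y=\bigoplus_{\gamma\in L}E_\gamma/\mathfrak m_yE_\gamma
\]
is an $L$-graded $*$-algebra with $Q^y_e=B$.

\begin{pro}\label{pro.recognition}
Assume that $B$ is finite-dimensional. Then $L$ is discrete, and $Q^y\cong B\otimes\C_\omega[L]$ as graded $*$-algebras for a unique class $[\omega]\in H^2(L,\T)$. The pair $(L,[\omega])$ is a lattice datum, and $F\cong F_{L,\omega}$.
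\end{pro}

We call $(L,[\omega])$ the \emph{lattice datum of $F$ at $y$}.

\begin{proof}
Put $S=L\cap K$. By Lemma \ref{lem.ind}, $B$ is a full ergodic $S$-algebra with trivial center. Hence $B=\End(V)$ for some $V$, and $|S|=(\dim V)^2$. In particular, $L$ is discrete.

Let $D=\bigoplus_\gamma D_\gamma$ be the commutant of $B$ in $Q^y$. As $B$ is a matrix algebra, we have $Q^y=B\otimes D$ and $D_e=\C$. By Proposition \ref{pro.E}.i), there are $v_\gamma\in D_\gamma$ and $v'\in D_{\gamma^{-1}}$ with $v'v_\gamma=1$. Then $v_\gamma v'$ is a non-zero idempotent in $\C$. So $v_\gamma$ is invertible, and $D_\gamma=\C v_\gamma$. By \eqref{eq.strong}, the scalar $v_\gamma^*v_\gamma$ is positive. We may therefore take $v_\gamma$ unitary, with $v_e=1$. Thus $D=\C_\omega[L]$. The class of $\omega$ is determined by the graded algebra $D$.

For $s\in S$, the image of $u_s$ in $Q^y_s$ has the form $w_s=\pi(s)\otimes v_s$. Since $w$ is a unitary representation, $\pi$ is an $\overline\omega$-representation. It implements the ergodic action of $S$ on $B$, so it is irreducible. As $|S|=(\dim V)^2$, the cocycle is non-degenerate on $S$. We are now in the situation of Section \ref{sec.lattice}, with $Q=Q^y$.

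Write $\dot s_a(\gamma)$ for the image of $s_a(\gamma)$ in $X_\gamma\otimes Q_\gamma$, and put
\[
\theta_X(a)=\frac1{|S|}\sum_{\gamma\in L}\dot s_a(\gamma)\in X^Q .
\]
By \eqref{eq.sections}, $\theta$ is natural, and $\theta_X(a)$ is fixed by left and right multiplication by each $w_s$. So $\theta_X(a)\in\pp X^Q\pp$. Clearly $\theta_\one(1)=\pp$. Finally, the component of $\theta_X(a)\theta_Y(b)$ in degree $\gamma$ is
\[
\frac1{|S|^2}\sum_{\delta\in L}\dot s_a(\delta)\dot s_b(\delta^{-1}\gamma)
=\frac1{|S|}\sum_{\delta\in L/S}\dot s_a(\delta)\dot s_b(\delta^{-1}\gamma)
=\frac1{|S|}\dot s_{a\cdot b}(\gamma),
\]
where we used $L/S=G/K$. Hence $\theta:F\to F_{L,\omega}$ is a monoidal natural transformation. It is an isomorphism by Section \ref{sec.conv}.
\end{proof}

\begin{pro}\label{pro.converse}
Let $F=F_{\Gamma,\omega}$. Then the fibers of $A$ are finite-dimensional, and $(\Gamma,[\omega])$ is the lattice datum of $F$ at some point of $\Sigma$.
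\end{pro}

\begin{proof}
We use the notation of Section \ref{sec.lattice}. For $a\in\pp X^Q\pp$, let $a_\gamma\in X_\gamma\otimes Q_\gamma$ be its components. Define a graded linear map
\[
\rho:\bigoplus_{\gamma\in\Gamma}E_\gamma\to Q,\qquad
\rho[\xi,a]=|S|\,(\langle\xi,\,\cdot\,\rangle\otimes\mathrm{id})(a_\gamma)\qquad(\xi\in X_\gamma).
\]
It respects the defining relations and is unital. Since $aw_s=a$ and $w_sb=b$, we have
\[
(a\cdot b)_\gamma=|S|\sum_{\delta\in\Gamma/S}a_\delta b_{\delta^{-1}\gamma}.
\]
Together with \eqref{eq.tensor}, this shows that $\rho$ is multiplicative.

We claim that $\rho(A)=M$. Let $X$ be supported on $K$, and let $c\in X_e\otimes M$ be invariant under the diagonal action of $S$. Then $c$ commutes with each $w_s$. So $a=c\,\pp$ lies in $F(X)$, and $|S|a_e=c$. Thus $\rho(A)$ contains all the coefficients of $c$ in $M$. Every irreducible representation of $S$ occurs in a representation of $K$, so these coefficients span $M$.

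It follows that $\rho$ restricts to a character $y$ of $Z(A)$. The fiber at $y$ is simple by Lemma \ref{lem.simple}, so $\rho$ identifies it with $M$. Let $L$ be the stabiliser of $y$. By Lemma \ref{lem.ind}.ii), we have $|L\cap K|=\dim M=|S|$.

For $\gamma\in\Gamma$, Proposition \ref{pro.E}.i) gives $\rho(E_\gamma)\neq0$. Applying $\rho$ to the identity $(\gamma\cdot z)x=xz$ then shows that $\gamma\in L$. Hence $L\cap K=S$. Since $G=\Gamma K$, we obtain $L=\Gamma(L\cap K)=\Gamma$.

Now $\rho$ induces a graded homomorphism $Q^y\to Q$ that is bijective in degree $e$. It sends the invertible homogeneous elements of the commutant of $Q^y_e$ to non-zero multiples of the $v_\gamma$. So the two cocycles differ by the coboundary of a $\C^\times$-valued function. Taking phases, they have the same class in $H^2(\Gamma,\T)$.
\end{proof}

\begin{cor}\label{cor.criterion}
Let $K<G$ be arbitrary. A fiber functor is of lattice type if and only if one fiber of $A$ is finite-dimensional, and then all of them are. Two lattice data give isomorphic fiber functors if and only if they are conjugate under $K$.
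\end{cor}

\begin{proof}
The group $K$ is transitive on $\Sigma$, and $\Ad u_k$ maps $Q^y$ onto $Q^{ky}$. So the first statement follows from the two propositions. We also see that the lattice data of $F$ at the points of $\Sigma$ form one $K$-conjugacy class, which depends only on the isomorphism class of $F$. For $F=F_{\Gamma,\omega}$, this is the class of $(\Gamma,[\omega])$ by Proposition \ref{pro.converse}. By Proposition \ref{pro.recognition}, every member of the class gives a functor isomorphic to $F$.
\end{proof}

We now reach the main theorem.

\begin{theo}\label{theo.main}
Let $G$ be a $p$-adic Lie group and $K$ a compact open subgroup. Then $(\Gamma,[\omega])\mapsto F_{\Gamma,\omega}$ induces a bijection from the $K$-conjugacy classes of lattice data onto the isomorphism classes of fiber functors on $\Cat_f(K<G)$. In particular, all these fiber functors are of Kac type.
\end{theo}

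\begin{proof}
Let $F$ be a fiber functor. By Lemma \ref{lem.ind}, a fiber of $A$ is an ergodic algebra with trivial center for a closed subgroup of $K$. This subgroup is a compact $p$-adic Lie group, so the fiber is finite-dimensional by Theorem \ref{theo.prop}. We conclude by Corollary \ref{cor.criterion}.
\end{proof}

\begin{ex}
Let $G$ be a $p$-adic Lie group and $K$ torsion-free. Then $\Gamma\cap K$ is trivial for every discrete subgroup $\Gamma$. So the fiber functors are exactly those of \cite{VV}, twisted by the classes in $H^2(\Gamma,\T)$.
\end{ex}

\begin{ex}
Let $\K$ be a finite extension of $\mathbb Q_p$ with ring of integers $\mathcal O$. Take $G=PGL_n(\K)$ and $K=PGL_n(\mathcal O)$. A fiber functor exists if and only if some discrete subgroup of $G$ is transitive on the vertices of the Bruhat-Tits building. By \cite{MSG}, there is no such subgroup when the building has dimension larger than $7$. Hence for $n\geq9$ the category $\Cat_f(K<G)$ has no fiber functor, although all its dimensions are integers.
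\end{ex}

\subsection{Fiber functors of Kac type in positive characteristic}\label{sec.Kac}

In positive characteristic, closed subgroups of $K$ need not be finitely generated. We use the Kac type condition to control the stabiliser $L$.

\begin{pro}\label{pro.measure}
Let $G$ be unimodular and $F$ of Kac type. Then the measure $\mu$ on $\Sigma\cong G/L$ is $G$-invariant.
\end{pro}

\begin{proof}
Fix $g\in G$ and a projection $z\in Z(A)$, and put $z'=g\cdot z$. Choose an open subgroup $U\subset K\cap g^{-1}Kg$ fixing $z$. Then $U'=gUg^{-1}\subset K$ fixes $z'$. By unimodularity, $U$ and $U'$ have the same index $N$ in $K$.

Embed $U$ in $K_g$ by $k\mapsto(gkg^{-1},k)$. It then acts on $E_g$ by $x\mapsto u_{gkg^{-1}}xu_k^{-1}$. By \eqref{eq.dim} and the Kac type condition, the irreducible object $X$ corresponding to $\sigma\in\Irr(K_g)$ satisfies
\[
\dim F(X)=[K:K\cap gKg^{-1}]\dim\sigma .
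\]
Using \eqref{eq.PW}, we obtain
\[
\begin{split}
\dim E_g^U&=[K:K\cap gKg^{-1}]\sum_{\sigma\in\Irr(K_g)}\dim\sigma\,\dim\sigma^U\\
&=[K:K\cap gKg^{-1}]\,[K_g:U]=N .
\end{split}
\]

Consider the finite-dimensional $*$-algebra
\[
\mathcal L=\begin{pmatrix}A^{U'}&E_g^U\\(E_g^U)^*&A^U\end{pmatrix}\subset M_2(E).
\]
It is a C$^*$-algebra by Proposition \ref{pro.E}.ii). The projection $\mathrm{diag}(z',z)$ is central in it by Lemma \ref{lem.action}. For any two projections $f,f'\in\mathcal L$, the Cauchy-Schwarz inequality applied to their ranks in the blocks of $\mathcal L$ gives
\[
(\dim f'\mathcal Lf)^2\leq\dim(f'\mathcal Lf')\,\dim(f\mathcal Lf).
\]
Apply this to $E_g^Uz$ and to $E_g^U(1-z)$. With Lemma \ref{lem.ind}.ii), we find
\[
N\leq N\sqrt{\mu(z)\mu(z')}+N\sqrt{(1-\mu(z))(1-\mu(z'))}.
\]
This forces $\mu(z')=\mu(z)$.
\end{proof}

We need two known facts about a non-archimedean local field $\K$.
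\begin{enumerate}[i)]
\item If $L$ is a closed subgroup of $SL_n(\K)$ and $SL_n(\K)/L$ carries a non-zero finite invariant measure, then $L$ is discrete or equal to $SL_n(\K)$. See \cite{Pra} and \cite[Chapter II, \S5]{Mar}.
\item If $\mathrm{char}(\K)$ does not divide $n$, then the principal congruence subgroups of $SL_n(\mathcal O)$ are finitely generated pro-$p$ groups. See \cite{DDMS} in characteristic zero, and \cite{LS} in positive characteristic.
\end{enumerate}

\begin{theo}\label{theo.Kac}
Let $\K$ be a non-archimedean local field whose characteristic does not divide $n$. Let $G$ be $SL_n(\K)$ or $PGL_n(\K)$, and let $K$ be any compact open subgroup. Then the fiber functors of Kac type on $\Cat_f(K<G)$ are classified by the $K$-conjugacy classes of lattice data.
\end{theo}

\begin{proof}
Let $F$ be of Kac type, and fix $y\in\Sigma$ with stabiliser $L$ and fiber $B$. By Corollary \ref{cor.criterion}, it suffices to show that $B$ is finite-dimensional.

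By the assumption on the characteristic, the map $SL_n(\K)\to G$ has finite kernel and open image. So the $SL_n(\K)$-orbit of $y$ is open. By Proposition \ref{pro.measure}, it carries a non-zero finite invariant measure. Fact i) then shows that $L$ is either discrete or open.

If $L$ is discrete, then $L\cap K$ is finite, and so $B$ is finite-dimensional. If $L$ is open, then $L\cap K$ satisfies the hypothesis of Theorem \ref{theo.prop} by fact ii). So $B$ is again finite-dimensional.
\end{proof}

\subsection{Examples: fiber functors that are not of lattice type}\label{sec.exotic}

We start with a general construction.

\begin{pro}\label{pro.exotic}
Let $L$ be a closed subgroup with $G=KL$, and put $H=L\cap K$. Let $\beta$ be a continuous action of $L$ on a C$^*$-algebra $P$ such that $P\rtimes H$ is isomorphic to the compact operators. Let $\mathcal M$ be the irreducible covariant representation of $(P,H)$.
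\begin{enumerate}[i)]
\item There is a fiber functor $F$ on $\Cat$ with
\[
F(X)\otimes\mathcal M\cong\bigoplus_{\gamma\in L/H}X_\gamma\otimes{}^\gamma\!\mathcal M
\]
as $P$-modules. Here ${}^\gamma\!\mathcal M$ is $\mathcal M$ with the action of $P$ composed with $\beta_\gamma^{-1}$.
\item If the commutant of $P$ on $\mathcal M$ is a II$_1$ factor, then $F$ is not of lattice type.
\end{enumerate}
\end{pro}

\begin{proof}
i) Let $\mathcal N$ be a covariant representation of $(P,H)$. Let $X\triangleright\mathcal N$ be the quotient of $\bigoplus_{\gamma\in L}X_\gamma\otimes\mathcal N$ by the relations $\xi h\otimes\zeta=\xi\otimes h\zeta$ for $h\in H$. As a Hilbert space, it is the finite direct sum $\bigoplus_{\gamma\in L/H}X_\gamma\otimes\mathcal N$. For $x\in P$, $h\in H$ and $\xi\in X_\gamma$, put
\[
x(\xi\otimes\zeta)=\xi\otimes\beta_\gamma^{-1}(x)\zeta,\qquad h(\xi\otimes\zeta)=h\xi\otimes\zeta .
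\]
These formulas respect the relations, and define a covariant representation.

Since $L/H=G/K$, the map $\xi\otimes(\eta\otimes\zeta)\mapsto\xi\cdot\eta\otimes\zeta$ is a unitary isomorphism
\[
X\triangleright(Y\triangleright\mathcal N)\cong(X\otimes Y)\triangleright\mathcal N .
\]
It is natural and associative, and $\one\triangleright\mathcal N=\mathcal N$.

Let $F(X)$ be the Hilbert space of intertwiners $\mathcal M\to X\triangleright\mathcal M$. Every covariant representation is a multiple of $\mathcal M$, so $X\triangleright\mathcal M\cong F(X)\otimes\mathcal M$. Hence $a\cdot b=(\mathrm{id}_X\triangleright b)\circ a$ defines a unitary tensor structure on $F$. The spaces $F(X)$ are finite-dimensional, because $F$ carries solutions of the conjugate equations to solutions in Hilbert spaces.

ii) Let $P'$ be the commutant. For $W\in\Rep(K)$ we have $W\triangleright\mathcal M=W\otimes\mathcal M$, so $F(W)=(W\otimes P')^H$. The formula
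\[
[\xi,a]\mapsto(\langle\xi,\,\cdot\,\rangle\otimes\mathrm{id})(a)
\]
defines an anti-homomorphism $A\to P'$. Every irreducible representation of $H$ occurs in a representation of $K$. So the image contains all $H$-finite elements of $P'$, and is weakly dense.

Suppose that $F$ is of lattice type. By Corollary \ref{cor.criterion} and Lemma \ref{lem.ind}, $A$ is then an algebra of $M_n(\C)$-valued functions for some $n$. It therefore satisfies the standard polynomial identity of degree $2n$. This multilinear identity passes to $P'$. That is impossible, since $P'$ contains matrix algebras of every size.
\end{proof}

Let $C$ be an elementary abelian group of square order $r^2>1$. It has a non-degenerate $2$-cocycle, and hence an irreducible projective representation $\pi$ on $\C^r$. The unitaries $\pi(c)$ form a basis of $M_r(\C)$, consisting of eigenvectors of $\Ad\pi$ for the distinct characters of $C$.

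So for a countable set $I$, the C$^*$-algebra $\bigotimes_IM_r(\C)$ is a twisted group C$^*$-algebra of the dual of $C^I$, and the product action of $C^I$ is the dual action, cf.\ \cite{OPT}. By Takai duality,
\begin{equation}\label{eq.Takai}
\Big(\bigotimes_IM_r(\C)\Big)\rtimes C^I\cong\mathcal K\Big(L^2\Big(\bigotimes_IM_r(\C)\Big)\Big),
\end{equation}
where $L^2$ is taken with respect to the trace.

\begin{theo}\label{theo.PGL2}
Let $q$ be an even power of a prime. Take $G=PGL_2(\F_q(\!(t)\!))$ and $K=PGL_2(\F_q[\![t]\!])$. Then $\Cat_f(K<G)$ has a fiber functor that is not of lattice type.
\end{theo}

\begin{proof}
Let $L$ be the closed subgroup of affine maps $x\mapsto t^jx+b$, with $j\in\Z$ and $b\in\F_q(\!(t)\!)$. The set $G/K$ is identified with the set of balls in $\F_q(\!(t)\!)$, and $L$ is transitive on it. So $G=KL$. Put $C=(\F_q,+)$ and $r=\sqrt q$. Then $H=\F_q[\![t]\!]=\prod_{i\geq0}C$.

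For $j\in\Z$, put $P_j=\bigotimes_{i\geq j}M_r(\C)$. Fix a rank one projection $f\in M_r(\C)$. Let $P$ be the inductive limit of the $P_j$ under the maps $P_j\to P_{j-1}$, $x\mapsto f\otimes x$. This is the stabilised UHF algebra of \cite{Cun}.

An element $b=\sum_{i\geq j}b_it^i$ acts on $P_j$ by $\bigotimes_{i\geq j}\Ad\pi(b_i)$. This is compatible with the connecting maps, because the coefficients of $b$ below $j$ vanish. So we obtain a continuous action $\beta$ of the additive group $\F_q(\!(t)\!)$ on $P$. The shifts $P_j\to P_{j+1}$ define an automorphism of $P$ that conjugates $\beta_b$ into $\beta_{tb}$. Hence $\beta$ extends to $L$.

We have $P=\mathcal K(\ell^2)\otimes P_0$, where $H$ acts only on $P_0$. By \eqref{eq.Takai}, $P\rtimes H$ is the algebra of compact operators on $\mathcal M=\ell^2\otimes L^2(P_0)$. The commutant of $P$ on $\mathcal M$ is the hyperfinite II$_1$ factor. So Proposition \ref{pro.exotic} applies.
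\end{proof}

For odd $q$, this shows that the Kac type condition cannot be removed from Theorem \ref{theo.Kac}. The next example shows that this condition is not sufficient for general $G$.

\begin{theo}
Let $G$ be the automorphism group of the $8$-regular tree, and let $K$ be the stabiliser of a vertex. Then $\Cat_f(K<G)$ has a fiber functor of Kac type that is not of lattice type.
\end{theo}

\begin{proof}
Put $C=(\Z/2)^2$. Consider the graph with vertex set $\Z\times C$, in which $(i,c)$ is joined to $(i+1,c')$ for all $c,c'$. It is connected and $8$-regular. The group $L_0=C^\Z\rtimes\Z$ acts faithfully on it, and transitively on the vertices. The stabiliser of $(0,0)$ is $H_0=C^{\Z\setminus\{0\}}$.

View the tree as the universal cover of this graph, with the vertex fixed by $K$ lying over $(0,0)$. Let $L\subset G$ be the group of all lifts of elements of $L_0$. It is transitive on the vertices, so $G=KL$. Each element of $H_0$ has a unique lift in $K$, and this lift depends continuously on the element. So $H=L\cap K\cong H_0$ is compact, and $L$ is closed.

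Let $L$ act on $P=\bigotimes_\Z M_2(\C)$ through $L_0$, by the product action and the shift. By \eqref{eq.Takai}, $P\rtimes H$ is the algebra of compact operators on
\[
\mathcal M=\C^2\otimes L^2\Big(\bigotimes_{i\neq0}M_2(\C)\Big).
\]
The commutant of $P$ is a II$_1$ factor. So Proposition \ref{pro.exotic} gives a fiber functor $F$ that is not of lattice type.

Finally, $\mathcal M$ is a module over the tracial completion of $P$, with Murray-von Neumann dimension $1/2$. The automorphisms $\beta_\gamma$ preserve the trace, so each ${}^\gamma\!\mathcal M$ has the same dimension. Proposition \ref{pro.exotic}.i) then gives $\dim F(X)=\sum_{\gamma\in L/H}\dim X_\gamma$. Since $G$ is unimodular, this is $d(X)$ by \eqref{eq.dim}.
\end{proof}

\section{\textsc{Application: Galois objects for $p$-adic Lie groups}}\label{sec.Galois}

\subsection{Integrable ergodic actions}

An action $\alpha$ of $G$ on a von Neumann algebra $N$ is \emph{integrable} if the operator-valued weight $x\mapsto\int_G\alpha_g(x)\,dg$ is semifinite. For induced actions and the imprimitivity theorem we refer to \cite[Section X.4]{Tak}.

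\begin{theo}\label{theo.integrable}
Let $G$ be a $p$-adic Lie group, and let $\alpha$ be an integrable ergodic action of $G$ on a von Neumann algebra $N$. Then $N\cong\Ind_L^G(\mathcal B(V),\Ad\pi)$, where $L$ is a closed subgroup and $\pi$ is an irreducible projective representation of $L$. In particular, $N$ is of type I.
\end{theo}

\begin{proof}
By integrability and ergodicity, there is a normal surjection $N\rtimes G\to\mathcal B(L^2(N))$. See \cite{Vaes}, or the proof of \cite[Proposition 2.1]{BGNT}. For a compact open subgroup $U$, let $e_U\in N\rtimes G$ be the corresponding averaging projection. These projections increase to $1$ as $U$ shrinks. So for small $U$, the algebra $N_1=e_U(N\rtimes G)e_U$ has a non-zero central projection $z$ such that $N_1z$ is a type I factor.

Since $U$ is open, there is a faithful normal conditional expectation $N\rtimes G\to N\rtimes U$. It restricts to a conditional expectation $\mathbb E$ of $N_1$ onto
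\[
N_0=e_U(N\rtimes U)e_U\cong N^U .
\]
The element $c=\mathbb E(z)$ is central in $N_0$. Inverting $c$ on its support, we obtain a normal conditional expectation $x\mapsto c^{-1}\mathbb E(x)z$ of $N_1z$ onto $N_0z$. By Tomiyama's theorem \cite{Tom}, $N_0z$ is a direct sum of type I factors. It is isomorphic to a direct summand of $N_0$. Hence $N^U$ has a minimal projection $f$.

The group $U$ acts ergodically on $fNf$. By Theorem \ref{theo.prop}, $fNf$ is of type I, and its center is $L^\infty(U/H)$ for a closed subgroup $H$. This center is $U$-equivariantly isomorphic to the reduction of $Z(N)$ by the central support of $f$. So in a point realisation of $Z(N)$, some $U$-orbit has positive measure. By ergodicity, $Z(N)=L^\infty(G/L)$ for a closed subgroup $L$.

By the imprimitivity theorem, $N$ is induced from an ergodic action of $L$ on a factor. This factor is of type I, because $fNf$ is. The action on it is therefore given by an irreducible projective representation.
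\end{proof}

\subsection{Classification of Galois objects}

An integrable ergodic action of $G$ on $N$ is a \emph{Galois object} in the sense of \cite{DC} if and only if $N\rtimes G$ is a factor \cite[Proposition 2.1]{BGNT}. For a Borel $2$-cocycle $\omega$ on a locally compact group $L$, write $W^*(L;\omega)$ for the twisted group von Neumann algebra. By \cite[Theorem 2.4]{BGNT}, the Galois objects of $L$ of the form $(\mathcal B(V),\Ad\pi)$ correspond bijectively, up to isomorphism, to the classes $[\omega]\in H^2(L,\T)$ for which $W^*(L;\omega)$ is a type I factor.

\begin{theo}
Let $G$ be a $p$-adic Lie group. The isomorphism classes of Galois objects of $G$ are in bijection with the conjugacy classes of pairs $(L,[\omega])$, where $L$ is a closed subgroup, $[\omega]\in H^2(L,\T)$, and $W^*(L;\omega)$ is a type I factor.
\end{theo}

\begin{proof}
Let $\beta$ be an ergodic action of a closed subgroup $L$ on a factor $N_0$. Put $(N,\alpha)=\Ind_L^G(N_0,\beta)$, which is again ergodic. We claim that $N$ is a Galois object of $G$ if and only if $N_0$ is a Galois object of $L$.

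We have $N\rtimes G\cong(N_0\rtimes L)\,\overline\otimes\,\mathcal B(L^2(G/L))$ by \cite[Section X.4]{Tak}. So one crossed product is a factor if and only if the other is.

Next, choose a Borel section $\sigma:G/L\to G$. Under the bijection $(y,l)\mapsto\sigma(y)l$, the right Haar measure of $G$ is the product of a $\sigma$-finite measure $\nu$ and the right Haar measure of $L$. View $x\in N_+$ as a function with $x(gl)=\beta_l^{-1}(x(g))$. Then
\[
\int_G\alpha_g(x)\,dg=\int_{G/L}\Big(\int_L\beta_l\big(x(\sigma(y))\big)\,dl\Big)\,d\nu(y),
\]
where the integrals over $G$ and $L$ are scalars in $[0,\infty]$ by ergodicity. So $\alpha$ is integrable if and only if $\beta$ is. This proves the claim.

By Theorem \ref{theo.integrable}, the Galois objects of $G$ are therefore exactly the actions induced from Galois objects $(\mathcal B(V),\Ad\pi)$ of closed subgroups $L$. The center $L^\infty(G/L)$ determines $L$ up to conjugacy, and the fiber over the base point recovers the action of $L$. We conclude by \cite[Theorem 2.4]{BGNT}.
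\end{proof}

\end{document}
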